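\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sK}{\mathscr K}
\newcommand{\tb}{\widetilde b}
\newcommand{\db}{\overline\partial}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\rL}{{\rm L}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

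\title[Splitting of the Landau-Dirac levels]{Splitting of the Landau-Dirac levels under decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb the Dirac operator with constant magnetic field in $\R^2$ by an electric potential, a Lorentz potential and a magnetic field. The three perturbations are smooth, have bounded derivatives and tend to zero at infinity, with no condition on their sign, size, rate of decay or flux. We determine exactly which Landau-Dirac levels are limits of discrete eigenvalues: a level remains isolated if and only if an explicit differential polynomial of the fields vanishes identically. The same criterion holds for the Schr\"odinger operator. We deduce that every non-zero electric potential which is $o(|x|^{-1/2})$ splits all the levels, that this rate is optimal, and that a non-zero compactly supported perturbation splits all the levels with at most two exceptions. The main tool is a nonlinear version of the finite rank theorem for Toeplitz operators.
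\end{abstract}

\maketitle

\section{The perturbed $2D$ Landau-Dirac and Landau operators}

Fix $b>0$ and $m\ge0$. Let $\cC$ be the space of real smooth functions on $\R^2$ which tend to $0$ at infinity and whose derivatives of every order are bounded. These derivatives then tend to $0$ as well. Given $\tb\in\cC$, put $B=b+\tb$, choose a real smooth $\Phi$ with $\Delta\Phi=B$, and take the magnetic potential $A=(-\partial_{x_2}\Phi,\partial_{x_1}\Phi)$. With $z=x_1+ix_2$, $\partial=\partial_{x_1}-i\partial_{x_2}$ and $\db=\partial_{x_1}+i\partial_{x_2}$, set
$$
a:=-ie^{-\Phi}\,\db\, e^{\Phi},\qquad a^*:=-ie^{\Phi}\,\partial\, e^{-\Phi},\qquad\text{so that}\quad [a,a^*]=2B.
$$
For $V_1,V_2,V\in\cC$ we study the self-adjoint Dirac and Schr\"odinger operators
$$
D:=\begin{pmatrix}m+V_1&a^*\\ a&-m+V_2\end{pmatrix},\qquad H:=(-i\nabla-A)^2+V=a^*a+B+V .
$$
When the perturbations vanish, their spectra reduce to the eigenvalues of infinite multiplicity
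$$
\mu_q:=\begin{cases}\sqrt{2bq+m^2},&q=0,1,\dots\\ -\sqrt{2b|q|+m^2},&q=-1,-2,\dots\end{cases}
\qquad \Lambda_n:=b(2n+1),\quad n=0,1,\dots,
$$
called the Landau-Dirac levels and the Landau levels. In general these numbers still form the essential spectra of $D$ and $H$, by a theorem of Iwatsuka \cite{Iw83}, supersymmetry \cite{Th92} and Weyl's theorem. We say that a level \emph{splits} if it is a limit of discrete eigenvalues, that is, if it is not isolated in the spectrum.

If $0$ is an isolated point of the essential spectrum of a self-adjoint operator $T$, we write $\cN_\pm(\lambda;T)$ for the number of eigenvalues of $\pm T$ in $(\lambda,\delta)$, where $\delta>0$ is small and fixed. We put $\cN^q_\pm(\lambda):=\cN_\pm(\lambda;D-\mu_q)$. Thus $\mu_q$ splits when $\cN^q_++\cN^q_-$ is unbounded as $\lambda\searrow0$.

These functions have been studied for a long time. Potentials with a prescribed power-like behavior were treated in \cite{Ra90}. For compactly supported potentials of one sign, the counting function grows like $|\ln\lambda|/\ln|\ln\lambda|$ \cite{RaWa02,MeRo03}, with a correction given by a logarithmic capacity \cite{FiPu06}. Compactly supported magnetic fields were considered in \cite{RoTa08}, under a sign condition on an effective potential. Some geometric configurations of variable sign were considered in \cite{PuRo11}. For the Dirac operator, Bruneau and Miranda \cite{BrMi24} obtained three-term asymptotics for compactly supported matrix potentials with a dominant part of one sign (see \cite{BeBrMi26} for shell interactions and obstacles). They observed that the finiteness of the discrete spectrum depends on a competition between the entries of the matrix and may vary from one level to the next. They also asked for hypotheses on the magnetic field rather than on its potential.

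This leads to the basic question: \emph{which perturbations split a given level?} Its first order version has a simple answer. A Toeplitz operator on the lowest Landau level has finite rank only if its symbol is zero, as proved by Luecking \cite{Lu08} for compactly supported functions and by Borichev and Rozenblum \cite{BoRo15} without this restriction. However, the reduction to Toeplitz operators replaces $V$ by $V\pm\epsilon|V|$, and after this change a statement on the rank gives no information on $D$ or $H$.

In the opposite direction, Aharonov and Casher \cite{AhCa79} showed that the zero modes of the Pauli operator persist in a variable field. Novikov and Veselov \cite{NoVe97} applied chains of Laplace transformations to these modes and obtained periodic operators with an infinitely degenerate excited level. For a constant field, Danilov \cite[Theorem 4]{Da26} proved that $\Lambda_n$ is an eigenvalue of infinite multiplicity when such a chain is non-singular and stops after $n$ steps.

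In this article we answer the question for all perturbations in $\cC$. We prove that the mechanism just described, with singular chains allowed, is the only one which can prevent a level from splitting (Theorem \ref{thm1}). The main point is the necessity. Its proof uses solutions with a large complex frequency and a nonlinear finite rank theorem (Proposition \ref{rank}). We then find the optimal rate of decay which forces all the levels to split (Theorem \ref{thm2}) and bound the number of levels which can resist (Theorem \ref{thm3}). Finally we obtain a gauge invariant effective potential, of which the one in \cite{BrMi24} is the linear part (Theorem \ref{thm4}).

\section{Results}

\subsection{Laplace invariants}
We attach to a level an integer $n\ge 0$ and two functions $Q,R$:
\begin{equation}\label{QR}
\begin{array}{llll}
\text{level $\mu_q$ of $D$:}& n=|q|,& Q=\mu_q+m-V_2,& R=\mu_q-m-V_1;\\[2pt]
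\text{level $\Lambda_n$ of $H$:}& & Q=1,& R=2bn-\tb-V.
\end{array}
\end{equation}
Their limits at infinity satisfy $Q_\infty R_\infty=2bn$, and $R_\infty=0$ if $n=0$. Define $\tau_0=1$, $\tau_1=R$ and
\begin{equation}\label{tau}
\tau_{j+1}\tau_{j-1}=\tau_j\Delta\tau_j-|\nabla\tau_j|^2+(QR-2jB)\,\tau_j^2,\qquad j\ge1 .
\end{equation}
The division by $\tau_{j-1}$ is exact: each $\tau_j$ is a universal polynomial in $Q,R,B$ and their derivatives (Proposition \ref{alg}). Hence it is a smooth function on the whole plane. Where $\tau_j\ne0$ we define the $j$-th \emph{Laplace invariant}
\begin{equation}\label{hj}
h_j:=QR-2jB+\Delta\ln|\tau_j| ,
\end{equation}
which equals $\tau_{j+1}\tau_{j-1}/\tau_j^2$ for $j\ge1$. By induction, for $0\le j\le n$ the function $\tau_j$ has a non-zero limit at infinity and $h_j\to2b(n-j)$.

\subsection{Main results}
All perturbations are assumed to belong to $\cC$.

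\begin{theorem}\label{thm1}
The level $\mu_q$ of $D$, or the level $\Lambda_n$ of $H$, splits if and only if the corresponding function $\tau_{n+1}$ is not identically zero.
\end{theorem}

\begin{remark}\label{rem1}
The criterion is local. One point at which $\tau_{n+1}\neq0$ produces infinitely many eigenvalues, whatever the fields are elsewhere. For $n=0$ it says that $\mu_0$ splits if and only if $V_1\not\equiv0$, and that $\Lambda_0$ splits if and only if $V+\tb\not\equiv0$. This is a converse of the Aharonov-Casher theorem. For $n=1$ the level remains isolated exactly when
$$R\Delta R-|\nabla R|^2+(QR-2B)R^2\equiv0 .$$
For instance, if $V_1=0$ and $2\tb=-(\mu_1-m)V_2$, with $V_2$ arbitrary, then neither $\mu_0$ nor $\mu_1$ splits.
\end{remark}

We call a perturbation \emph{electric} if $\tb=0$ and $V_1=V_2=V$, and \emph{magnetic} if $V_1=V_2=V=0$.

\begin{theorem}\label{thm2}
{\rm(a)} A non-zero electric or magnetic perturbation which is $o(|x|^{-1/2})$ at infinity splits every level of $D$ and of $H$, with one exception: a magnetic perturbation never splits $\mu_0$.

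{\rm(b)} For each level with $n\ge1$ there is a non-zero radial electric perturbation, $O(|x|^{-1/2})$ at infinity, which does not split it. The same holds for magnetic perturbations, except at $\mu_{\pm1}$.
\end{theorem}

\begin{theorem}\label{thm3}
{\rm(a)} Suppose that $(V_1,V_2,\tb)$ vanishes on a non-empty open set, but not identically. Then at most two levels of $D$ do not split. Under the same hypothesis on $(V,\tb)$, at most one level of $H$ does not split.

{\rm(b)} A non-zero electric perturbation, however slow its decay, splits all the levels of $H$ except at most one. A non-zero magnetic perturbation splits all the levels $\mu_q$, $q\ne0$, except at most one pair $\mu_{\pm n}$.
\end{theorem}

By Remark \ref{rem1}, the bounds in (a) are attained by compactly supported perturbations. By Theorem \ref{thm2}(b), those in (b) are attained too. For periodic Schr\"odinger operators it is conjectured in \cite{NoDy97} that three infinitely degenerate levels occur only for the Landau operator. The last assertion of (b) is the analogous statement for Pauli operators with an asymptotically constant field.

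\subsection{Effective operator for non-singular chains}
Let $q\ne0$ and assume that $\tau_1,\dots,\tau_n$ have no zeros. This holds, for example, if the perturbation is small in $C^{2n}$. Put
$$
a_j:=\Big|\frac{\tau_j}{\tau_{j-1}}\Big|^{1/2}a\,\Big|\frac{\tau_j}{\tau_{j-1}}\Big|^{-1/2}\quad(1\le j\le n),\qquad U_q:=-\frac{h_n}{2\mu_q}.
$$
Thus $a_j$ is the operator $a$ of the magnetic field $(h_{j-1}-h_j)/2\in b+\cC$. For two counting functions we write $\nu\simeq\nu'$ if $\nu'(C\lambda)-C\le\nu(\lambda)\le\nu'(\lambda/C)+C$ for some $C\geq 1$ and all small $\lambda>0$. The next result moves any level to the zero level of a Pauli operator, with no error term in the potential.

\begin{theorem}\label{thm4}
Under these assumptions,
$$\cN_\pm^q(\lambda)\simeq\cN_\pm\Big(\lambda;\ \frac1{2\mu_q}a_n^*a_n+U_q\Big).$$
\end{theorem}

\begin{corollary}\label{cor}
Assume in addition that $V_1,V_2,\tb$ have compact support, the flux of $\tb$ being arbitrary, and that $0\le U_q\not\equiv0$. Then $\cN_-^q(\lambda)=O(1)$, and the eigenvalues $\mu_q+\lambda_k$, $\lambda_k\searrow0$, satisfy
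$$
\frac b2{\rm Cap}(\{U_q>0\})^2\le\liminf_{k\to\infty}(k!\lambda_k)^{1/k}\le\limsup_{k\to\infty}(k!\lambda_k)^{1/k}\le\frac b2{\rm Cap}({\rm supp}\,U_q)^2,
$$
where ${\rm Cap}$ is the logarithmic capacity.
\end{corollary}

\begin{remark}
Let $\rL_k=\rL_k^{(0)}$ and $\rL_k^{(1)}$ be the Laguerre polynomials, and $t=-\Delta/(2b)$. By \eqref{lin} below, the linear part of $U_q$ is
$$
v_q=\frac{\mu_q+m}{2\mu_q}\rL_n(t)V_1+\frac{\mu_q-m}{2\mu_q}\rL_{n-1}(t)V_2+\frac1{\mu_q}\rL^{(1)}_{n-1}(t)\tb ,
$$
the effective potential of \cite[Section 2.4]{BrMi24}. The nonlinear terms cannot be dropped. For a real $\phi\in C_0^\infty$, $\phi\not\equiv0$, take
$$V_1=(\mu_q-m)(1-e^{2\phi}),\qquad V_2=(\mu_q+m)(1-e^{-2\phi}),\qquad \tb=\Delta\phi .$$
Then $D-\mu_q=\Theta(D_0-\mu_q)\Theta$, where $\Theta={\rm diag}(e^\phi,e^{-\phi})$ and $D_0$ is the unperturbed operator. So $D-\mu_q$ has closed range and $\mu_q$ does not split. Yet $\int v_q=\frac{2bn}{\mu_q}\int(1-\cosh2\phi)\neq0$. Therefore the condition $v_q\ne0$ stated in \cite[Corollary 2.6]{BrMi24} is not sufficient for splitting, and has to be replaced by the one in Theorem \ref{thm1}.
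\end{remark}

\section{Proof of the main results}

Scalar products are linear in the first argument. Let $\cH^k$, with norm $\|\cdot\|_k$, be the space of functions $u$ (or of pairs of functions) such that $wu\in L^2$ for every product $w$ of at most $k$ factors $a,a^*$. Since $B$ has bounded derivatives, the usual interpolation and elliptic estimates hold in this scale. In particular, if $u\in L^2$ and $au\in\cH^k$, then $\|u\|_{k+1}\le C_k(\|au\|_k+\|u\|)$, and likewise for $a^*$.

The essential spectrum of $aa^*$ is contained in $[2b,\infty)$. If $a^*v=0$ and $v\ne0$, then $e^{-\Phi}\bar v$ is entire, the circular means of $\ln|v|$ tend to $+\infty$, and $v\notin L^2$. Hence $aa^*\ge c>0$. Let $p$ be the orthogonal projection onto the infinite dimensional space $\cF:=\Ker a$, and put $N:=(aa^*)^{-1}$, $G:=a^*N$. Then
$$aG=G^*a^*=1,\qquad Ga=a^*G^*=1-p,\qquad pG=0 .$$
The operators $G,G^*$ map $\cH^k$ to $\cH^{k+1}$, and all the norms $\|\cdot\|_k$ are equivalent on $\cF$.

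We fix a level and set, for $\zeta\in\C$,
$$
\cL:=\begin{pmatrix}-R&a^*\\a&-Q\end{pmatrix},\qquad \cL(\zeta):=\cL+\zeta\sigma_+,\qquad\sigma_+:=\begin{pmatrix}0&1\\0&0\end{pmatrix},
$$
with domain $\cH^1$. \emph{The level does not split if and only if $\cL$ has closed range.} For $D$ this is clear, since $\cL=D-\mu_q$. For $H$, the range of $\cL$ is the preimage of $(H-\Lambda_n)\cH^1$ under the bounded surjection $(\phi_1,\phi_2)\mapsto\phi_1+a^*\phi_2$ from $L^2\times L^2$ onto the dual space $\cH^{-1}$. By the spectral theorem, $(H-\Lambda_n)\cH^1$ is closed in $\cH^{-1}$ exactly when $\Lambda_n$ is isolated.

\subsection{Reduction to polynomial solutions}
The following algebraic facts are proved in the Appendix, Section \ref{app1}.

\begin{proposition}\label{alg}
{\rm(a)} Each $\tau_j$ is a polynomial in $Q,R,B$ and their derivatives.

{\rm(b)} Let $\psi(\zeta)$ be a non-zero polynomial of degree at most $n$, with coefficients in $C^\infty(\R^2)^2$, such that $\cL(\zeta)\psi(\zeta)=0$ for all $\zeta$. Then $\tau_{n+1}\equiv0$.

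{\rm(c)} Let $n\ge1$ and $\tau_{n+1}\equiv0$. There is a differential operator $\cD$, whose coefficients are smooth functions on $\R^2$ divided by a power of $\tau_n$, such that $af=0$ implies $\cL\cD f=0$ on $\{\tau_n\ne0\}$. Where $\tau_1\cdots\tau_n\ne0$,
\begin{equation}\label{cD}
\cD f=(d_0d_1\cdots d_{n-1}f,\ R\,d_1\cdots d_{n-1}f),\qquad d_j:=a^*-i\,\partial\ln|\tau_{j+1}/\tau_j| .
\end{equation}
\end{proposition}

\subsection{The operator at infinity}
We use Calkin's construction to compute modulo compact operators. Fix a free ultrafilter on $\mathbb N$. Consider the weakly null sequences in $L^2$, with the scalar product given by the limit along the ultrafilter, and identify two sequences at distance zero. Bounded operators act on the resulting classes, and exactly the compact ones act as zero.

Let $\sX$ be the space of classes which have, for each $k$, a representative bounded in $\cH^k$. By interpolation, $a$ and $a^*$ act on $\sX$, and they are adjoint to each other. By Rellich's compactness theorem, the functions of $\cC$ act as zero. So on $\sX$ we have
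$$[a,a^*]=2b,\qquad Q=Q_\infty,\qquad R=R_\infty .$$
Let $\sX_0$ be the kernel of $a$ in $\sX$. Since $1-p=Ga$, it consists of the classes of weakly null sequences of $\cF$. By the commutation relation, the spaces $\sX_j:=(a^*)^j\sX_0$ are mutually orthogonal, $a^*a=2bj$ on $\sX_j$, and the kernel of $a^j$ is $\sX_0\oplus\dots\oplus\sX_{j-1}$. Put $\sY_j:=\sX_j\times\sX_{j-1}$, spaces with a negative index being $\{0\}$. Then $\cL\sY_j\subset\sY_j$ and $\sigma_+\sY_j\subset\sY_{j-1}$. Finally, let $\sK$ be the kernel of $\cL$ in $\sX^2$, and define on $\cF$
$$
J(\zeta)f:=\big((a^*+\zeta)^nf,\ R_\infty(a^*+\zeta)^{n-1}f\big),
$$
which means $(f,0)$ if $n=0$.

\begin{lemma}\label{inf}
{\rm(a)} The operator $\cL(\zeta)J(\zeta)$ is compact, and $\sK=J(0)\sX_0$.

{\rm(b)} Assume that $\cL$ has closed range. Let $P$ be the orthogonal projection onto $\Ker\cL$, and $\cL^+$ the inverse of $\cL$ on $\Ran(1-P)$, extended by zero. Then, for every $\zeta\in\C$, the operator $P(J(\zeta)-J(0))$ is compact and $1+\zeta\cL^+\sigma_+$ is Fredholm.
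\end{lemma}

\begin{proof}
Call an element of $\sX^2$ \emph{finite} if it is annihilated by a power of $a$, that is, if it lies in a finite sum of the $\sY_j$. We claim that $\psi=(u,v)$ is finite whenever $\cL(\zeta)\psi$ is. Indeed, modulo finite elements,
$$(a^*+\zeta)au=2bn\,u,\qquad (a^*+\zeta)av=2b(n-1)v .$$
So for large $j$ the element $w=a^ju$ satisfies $(a^*+\zeta)aw=2b(n-j)w$. On the other hand ${\rm Re}\langle(a^*+\zeta)aw,w\rangle\ge-|\zeta|^2\|w\|^2/4$. Hence $w=0$ for large $j$. The same argument applies to $v$, and the claim follows.

(a) The commutation relation gives $\cL(\zeta)J(\zeta)=0$ on $\sX_0$, so this operator is compact. If $(u,v)\in\sK$, then $u$ is finite and $a^*au=2bn\,u$. Thus $u=(a^*)^nf$ with $f\in\sX_0$. The equation $a^*v=R_\infty u$ and the injectivity of $a^*$ give $(u,v)=J(0)f$.

(b) Since $\cL P=0$ and $1-P=\cL^+\cL$, the operator $P$ acts on $\sX^2$ as the orthogonal projection onto $\sK\subset\sY_n$. As $J(\zeta)-J(0)$ maps $\sX_0$ into $\bigoplus_{j<n}\sY_j$, the first assertion follows.

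For the second one, it suffices to show that there is no $\zeta$ and no orthonormal sequence $(\psi_k)$ with $(1+\zeta\cL^+\sigma_+)\psi_k\to0$. Then the family is semi-Fredholm, and its index is zero by continuity. Suppose that such a sequence exists, and let $\psi\neq0$ be its class. Since $\cL^+$ gains one derivative, iterating $\psi=-\zeta\cL^+\sigma_+\psi$ shows that $\psi\in\sX^2$. Moreover $\psi\perp\sK$ and $\cL(\zeta)\psi=\zeta P\sigma_+\psi\in\sK$. By the claim, $\psi$ is finite. Let $\psi'\in\sY_j$ be its non-zero component of highest index. Then $\cL\psi'$ is the component of $\cL(\zeta)\psi$ in $\sY_j$, so it belongs to $\sK$. As $\cL$ is symmetric, $\cL\psi'=0$. Hence $\|\psi'\|^2=\langle\psi,\psi'\rangle=0$, a contradiction.
\end{proof}

\subsection{A nonlinear finite rank theorem}
We now adapt the $\db$-method of inverse scattering \cite{BeCo86} to the presence of the zero modes $\cF$. Let $e_\zeta(z):=e^{i{\rm Re}(\zeta z)}$. Then $e_{-\zeta}a^*e_\zeta=a^*+\zeta$ and $e_{-\zeta}ae_\zeta=a+\bz$. In particular
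\begin{equation}\label{coer}
\|(a^*+\zeta)v\|^2\ge c\|v\|^2 .
\end{equation}
The operators $p_\zeta:=e_{-\zeta}pe_\zeta$ and
$$K_\zeta:=e_{-\zeta}G^*e_\zeta=\big((a+\bz)(a^*+\zeta)\big)^{-1}(a+\bz)$$
are real-analytic in $\zeta$ for the operator norm ($p_\zeta$ is a Riesz projection of $(a^*+\zeta)(a+\bz)$). With the usual Wirtinger derivatives $\partial_\zeta,\partial_\bz$, the last formula gives
\begin{equation}\label{dK}
\partial_\bz K_\zeta=e_{-\zeta}Np\,e_\zeta .
\end{equation}

Given $f\in\cF$ and $\phi=(\phi_1,\phi_2)$ in $L^2$, we look for $\psi=(u,v)\in\cH^1$ and $g\in\cF$ such that
\begin{equation}\label{Gr}
\cL(\zeta)\psi+(e_{-\zeta}g,0)=\phi,\qquad pu=f .
\end{equation}
This problem is equivalent to
\begin{equation}\label{Gr2}
u=f+G(Qv+\phi_2),\qquad v=K_\zeta(Ru+\phi_1),\qquad g=pe_\zeta(Ru+\phi_1).
\end{equation}
Since $\zeta K_\zeta=1-p_\zeta-a^*K_\zeta$ and $GQa^*$ is bounded, we have $\|GQK_\zeta R\|\le1/2$ for $|\zeta|>\rho$, with some $\rho\ge1$. For such $\zeta$, problem \eqref{Gr} has a unique solution, and
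\begin{equation}\label{est}
\|\psi\|+\|g\|\le C(\|\phi\|+\|f\|).
\end{equation}
For $\phi=0$ we write the solution as $\psi=\cE(\zeta)f=(\cE_1(\zeta)f,\cE_2(\zeta)f)$ and $g=S(\zeta)f$. The operator $T(\zeta):=e_\zeta R(1-GQK_\zeta R)^{-1}$ satisfies $T(\zeta)^*=T(-\zeta)$, as one sees on each term of the Neumann series. On $\cF$ we therefore have
\begin{equation}\label{sym}
S(\zeta)=pe_\zeta R\,\cE_1(\zeta)=pT(\zeta)=S(-\zeta)^*,\qquad \cE_2(\zeta)=e_{-\zeta}G^*T(\zeta).
\end{equation}
The first term of the series for $S(\zeta)$ is the Toeplitz operator $pe_\zeta Rp$.

\begin{lemma}\label{large}
For $|\zeta|>\rho$ the following properties hold.

{\rm(a)} The operators $S(\zeta)$ and $\cE(\zeta)-\zeta^{-n}J(\zeta)$ are compact.

{\rm(b)} $\|S(\zeta)\|\le C_k|\zeta|^{-k}$ for every $k$.

{\rm(c)} $\partial_\bz\cE=ZS$, where $Z=(Z_1,Z_2)$ is bounded uniformly in $\zeta$. The operator $M:=pe_\zeta RZ_1$ on $\cF$ is smooth in $\zeta$, and $\partial_\zeta M=SM'$ with $M'$ bounded uniformly in $\zeta$.
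\end{lemma}

\begin{proof}
(a) We have $p(a^*+\zeta)^nf=\zeta^nf$. Hence $\psi=\cE f-\zeta^{-n}Jf$ and $g=Sf$ solve \eqref{Gr} with right-hand sides $-\zeta^{-n}\cL(\zeta)J(\zeta)f$ and $0$. Apply \eqref{est} and Lemma \ref{inf}(a).

(b) Let $\|f\|=1$ and $(u,v)=\cE f$. Assume that $\|u\|_k\le C$ uniformly in $\zeta$ and $f$, which is true for $k=0$. Since $p_\zeta(a^*+\zeta)=0$,
$$\|Sf\|=\|p_\zeta Ru\|\le|\zeta|^{-k}\|(a^*)^kRu\|\le C|\zeta|^{-k}.$$
As $Sf\in\cF$, it follows that $\|e_{-\zeta}Sf\|_k\le C$. So $(a^*+\zeta)v=Ru-e_{-\zeta}Sf$ is bounded in $\cH^k$. If $w$ is a product of $j$ factors $a,a^*$, with $1\le j\le k$, then \eqref{coer} gives
$$\sqrt c\,\|wv\|\le\|w(a^*+\zeta)v\|+\|[a^*,w]v\|\le C+C\|v\|_{j-1}.$$
Hence $\|v\|_k\le C$, and $u=f+GQv$ is bounded in $\cH^{k+1}$. We conclude by induction on $k$.

(c) Differentiate \eqref{Gr2} and use \eqref{dK}. This gives $\partial_\bz\cE=ZS$, where on $\cF$
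$$Z_1=(1-GQK_\zeta R)^{-1}GQe_{-\zeta}N,\qquad Z_2=K_\zeta RZ_1+e_{-\zeta}N .$$
By \eqref{sym}, $M(\zeta)=pT(\zeta)Ge_{-\zeta}QN=\cE_2(-\zeta)^*QN$. So $M$ is smooth, and
\[\partial_\zeta M(\zeta)=-\big(Z_2(-\zeta)S(-\zeta)\big)^*QN=-S(\zeta)Z_2(-\zeta)^*QN .\qedhere\]
\end{proof}

The next result is modeled on the linear theorem of \cite{BoRo15}. We owe to that work the idea of applying a Liouville type argument to a determinant built from the Fourier transform of the symbol.

\begin{proposition}\label{rank}
If $S(\zeta)$ has finite rank for all $\zeta$ outside a discrete subset of $\{|\zeta|>\rho\}$, then $S\equiv0$.
\end{proposition}

\begin{proof}
By Baire's theorem the rank is bounded on some open set. Since $e_{-\zeta}S=p_\zeta R\cE_1$ is real-analytic, the same bound holds for all $|\zeta|>\rho$. Let $s$ be the maximal rank, and suppose that $s\ge1$.

Let $\cF_0$ be the set of $f\in\cF$ such that $z^kf\in L^2$ for all $k$. It is invariant under multiplication by $z$. It is dense in $\cF$: for $\phi\in C_0^\infty$ the map $\zeta\mapsto e_{-\zeta}p\phi=p_\zeta e_{-\zeta}\phi$ is smooth in $L^2$, so $p\phi\in\cF_0$.

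Let $f,g\in\cF_0$. By \eqref{sym}, $S(\zeta)f=\cE_1(-\zeta)^*Re_\zeta f$ is smooth in $\zeta$. Differentiating $\langle Sf,g\rangle=\langle R\cE_1f,e_{-\zeta}g\rangle$ with the help of Lemma \ref{large}(c), we get
$$\partial_\bz\langle Sf,g\rangle=\langle Sf,g^\sharp\rangle,\qquad g^\sharp:=M(\zeta)^*g-\tfrac i2zg .$$
The symmetry $S(\zeta)=S(-\zeta)^*$ turns this identity into
$$\partial_\zeta(Sf)=Sf^\flat,\qquad f^\flat:=\tfrac i2zf-M(-\zeta)^*f .$$
Consequently
\begin{equation}\label{dd}
\partial_\zeta\partial_\bz\langle Sf,g\rangle=\langle Sf^\flat,g^\sharp\rangle+\langle SM'Sf,g\rangle .
\end{equation}

Choose linear maps $\mathbf f,\mathbf g:\C^s\to\cF_0$ such that the determinant $d(\zeta)$ of the matrix $\mathbf s:=\mathbf g^*S\mathbf f$ is not identically zero. Where $d\neq0$, the maximality of $s$ gives $S=S\mathbf f\,\mathbf s^{-1}\mathbf g^*S$. Therefore
$$(\partial_\bz\mathbf s)\,\mathbf s^{-1}(\partial_\zeta\mathbf s)=(\mathbf g^\sharp)^*S\mathbf f\,\mathbf s^{-1}\mathbf g^*S\mathbf f^\flat=(\mathbf g^\sharp)^*S\mathbf f^\flat .$$
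This cancels the first term of \eqref{dd}, and for a local branch of the logarithm
$$
\partial_\zeta\partial_\bz\ln d=\Tr\big(\mathbf s^{-1}(\partial_\zeta\partial_\bz\mathbf s-\partial_\bz\mathbf s\,\mathbf s^{-1}\partial_\zeta\mathbf s)\big)=\Tr(\mathbf s^{-1}\mathbf g^*SM'S\mathbf f)=\Tr(M'S).
$$
By Lemma \ref{large}, $|\Tr(M'S)|\le s\|M'\|\|S\|=O(|\zeta|^{-3})$. Since $\Delta|\zeta|^{-1}=|\zeta|^{-3}$, for large $C$ the function $\ln|d|+C/|\zeta|$ is subharmonic where $d\ne0$. It is upper semicontinuous and equals $-\infty$ at the zeros of $d$, so it is subharmonic in $\{|\zeta|>\rho\}$. Its maximum on the circle $|\zeta|=r$ is then a finite convex function of $\ln r$, and is at least $-C'\ln r$ for large $r$. But $d=O(|\zeta|^{-k})$ for every $k$, by Lemma \ref{large}(b). This contradiction proves that $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\emph{Assume first that the level does not split}, so that $\cL$ has closed range. We construct a polynomial solution in three steps.

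\smallskip
\emph{Step 1: continuation of the kernel.} By Lemma \ref{inf}(b) and the analytic Fredholm theorem, $(1+\zeta\cL^+\sigma_+)^{-1}$ is meromorphic in $\C$, with principal parts of finite rank. Let $\Sigma$ be its set of poles and $F(\zeta):=(1+\zeta\cL^+\sigma_+)^{-1}P$. Then $PF=P$ and $\cL(\zeta)F=\zeta P\sigma_+F$. We claim that the last operator vanishes.

Put $W=\zeta\sigma_++\eta\sigma_+^*$. For $\eta=\bz$ the operator $\cL+W=e_{-\zeta}\cL e_\zeta$ has the same spectrum as $\cL$. If $\zeta$ is small, the projection onto its kernel is thus a Riesz projection close to $P$, and $P$ maps this kernel onto $\Ker\cL$. Applying $\cL^+$ and $P$ to $(\cL+W)\psi=0$ gives $\psi=(1+\cL^+W)^{-1}P\psi$ and $PW\psi=0$. Hence
$$PW(1+\cL^+W)^{-1}P=0$$
for small $\eta=\bz$. The left-hand side is holomorphic in $(\zeta,\eta)$ near the origin, so it vanishes identically there. Taking $\eta=0$ and continuing in $\zeta$ proves the claim.

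For $\zeta\notin\Sigma$ and $\psi\in\cH^1$ we have
$$\psi-F(\zeta)\psi=(1+\zeta\cL^+\sigma_+)^{-1}\cL^+\cL(\zeta)\psi .$$
Together with the claim, this shows that $\cL(\zeta)$ has closed range, and that $P:\Ker\cL(\zeta)\to\Ker\cL$ is an isomorphism with inverse $F(\zeta)$.

\smallskip
\emph{Step 2: holomorphy at infinity.} By uniqueness in \eqref{Gr},
$$\Ran S(\zeta)=\{g\in\cF:\ (e_{-\zeta}g,0)\in\Ran\cL(\zeta)\}.$$
For $\zeta\notin\Sigma$ this space is closed. As $S(\zeta)$ is compact, it has finite rank. By Proposition \ref{rank}, $S\equiv0$. Hence $\cE(\zeta)$ is an isomorphism from $\cF$ onto $\Ker\cL(\zeta)$. By \eqref{est} and Lemma \ref{large}(c), it is bounded and holomorphic in $\{|\zeta|>\rho\}$.

\smallskip
\emph{Step 3: gluing.} We use the Wiener-Hopf method, as in the factorization theory of operator functions \cite{GoLe09}. Take a circle $|\zeta|=\rho_1>\rho$ which avoids $\Sigma$. On this circle
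$$\Gamma(\zeta):=\zeta^nP\cE(\zeta):\ \cF\to\Ker\cL$$
is continuous and invertible. By Lemmas \ref{inf}(b) and \ref{large}(a), $\Gamma(\zeta)-PJ(0)$ is compact. So both $\Gamma$ and $\Gamma^{-1}$ are the sum of a constant and a continuous function with compact values.

Let $\Pi$ be the projection onto the negative powers of $\zeta$, in the vector-valued $L^2$ spaces of the circle. A continuous function with compact values is a uniform limit of trigonometric polynomials with coefficients of finite rank. Hence $\Gamma^{\pm1}$ commute with $\Pi$ modulo compact operators, and $\Pi\Gamma$ is Fredholm between the ranges of $\Pi$. Now add to its domain the infinite dimensional space $\cF$ of constant functions. We obtain an infinite dimensional space of $\cF$-valued functions $f$ without positive powers such that $\Gamma f$ has no negative powers. For such an $f$ put
$$\psi:=\zeta^n\cE f=F\,\Gamma f .$$
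The first expression shows that $\psi$ has no powers greater than $n$. The second one extends meromorphically to the disc. Finitely many linear conditions on $f$ remove its poles, and then $\psi$ has no negative powers. Since $\cE$ is injective, we get a non-zero polynomial $\psi$ of degree at most $n$ with $\cL(\zeta)\psi(\zeta)=0$. Its coefficients are smooth by elliptic regularity. Proposition \ref{alg}(b) gives $\tau_{n+1}\equiv0$.

\medskip
\emph{Conversely, assume that $\tau_{n+1}\equiv0$.} We first find a closed subspace $\cF_1\subset\cF$ of finite codimension and an operator $\cD:\cF_1\to\Ker\cL$ such that $\cD-J(0)$ is compact. If $n=0$, then $R\equiv0$, and we take $\cF_1=\cF$, $\cD=J(0)$.

Let $n\ge1$, and let $\chi$ be a real smooth function with $\Delta\chi=QR-2nB$. By \eqref{tau}, $\ln|\tau_n|+\chi$ is harmonic where $\tau_n\ne0$. Hence it is subharmonic in $\R^2$, and its Laplacian is a measure carried by the compact set $\{\tau_n=0\}$. Near a zero $x_0$ we have $|\tau_n(x)|\le C|x-x_0|$, so $x_0$ is an atom of mass at least $2\pi$. Thus there are finitely many zeros, and near each of them $|\tau_n|$ is comparable to a power of $|x-x_0|$.

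Let $\cF_1$ consist of the $f\in\cF$ which vanish to a sufficiently high order at these points, and take $\cD$ from Proposition \ref{alg}(c). By the Cauchy estimates, $\cD$ is bounded from $\cF_1$ to $C^1$ on every disc, and $\cL\cD f=0$ everywhere. Outside a large disc, \eqref{cD} shows that $\cD-J(0)$ is a combination of powers of $a^*$ with coefficients tending to $0$. So $\cD$ has the required properties.

If the range of $\cL$ were not closed, there would be an orthonormal sequence $(\psi_k)$ with $\psi_k$ in the spectral subspace of $\cL$ for $\{0<|\lambda|<1/k\}$. It is orthogonal to $\Ker\cL$, and its class lies in $\sK$. By Lemma \ref{inf}(a), this is also the class of $(J(0)f_k)$ for a weakly null sequence $(f_k)$ of $\cF$. We may take $f_k\in\cF_1$, since the codimension is finite. Then $\|\psi_k-\cD f_k\|\to0$ along the ultrafilter. This is impossible, because $\psi_k\perp\cD f_k$ and $\|\psi_k\|=1$. \qed

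\subsection{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}
The case $n=0$ is described in Remark \ref{rem1}, so let $n\ge1$. Put
$$g_j:=h_j-2b(n-j),\qquad \xi_0:=\ln\frac R{R_\infty},\qquad\xi_j:=\ln\frac{h_j}{2b(n-j)}\quad(1\le j<n).$$
These functions are defined wherever the derivatives of order at most $2n$ of the perturbation are small, in particular near infinity. They are smooth functions of these derivatives and vanish with them. From \eqref{hj} we get the Toda system (compare \cite{NoVe97,Da26})
\begin{equation}\label{toda}
\Delta\xi_0=g_1-g_0+2\tb,\qquad\Delta\xi_j=g_{j+1}-2g_j+g_{j-1}\quad(1\le j<n),
\end{equation}
where $g_j=2b(n-j)(e^{\xi_j}-1)$ for $1\le j<n$. The condition $\tau_{n+1}=0$ reads $g_n=0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We write $\mathsf v$ for the perturbation, $V$ or $\tb$, and close the system \eqref{toda} with $g_n=0$. There are four cases, to each of which we attach a number $\kappa$.
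\begin{itemize}
\item $D$, electric: $V=R_\infty(1-e^{\xi_0})$ and $g_0=R(R+2m)-2bn$. The derivative of $g_0$ at $\xi_0=0$ is $2\mu_q(\mu_q-m)>0$. Put $\kappa=1$.
\item $H$, electric: $-V=g_0=2bn(e^{\xi_0}-1)$. Put $\kappa=1$.
\item $H$, magnetic: $-\tb=g_0=2bn(e^{\xi_0}-1)$. Put $\kappa=3$.
\item $D$, magnetic: $\xi_0=g_0=0$ and $2\tb=-g_1$. For $n=1$ we have $\tau_2=-2\tb R^2$, which settles this case. For $n\ge2$ we discard the unknown $\xi_0$ and put $\kappa=2$.
\end{itemize}
In each case the system is $\Delta\xi=-\mathsf Ag$, where $g_j$ is an analytic function of $\xi_j$ alone, with $g_j(0)=0$ and $g_j'(0)>0$. The matrix $\mathsf A$ is tridiagonal, with diagonal $(\kappa,2,\dots,2)$ and neighboring entries $-1$. It is positive definite. Therefore $w:=\mathsf A^{-1/2}\xi$ solves
\begin{equation}\label{helm}
\Delta w+\nabla\Psi(w)=0,\qquad\Psi(0)=0,\quad\nabla\Psi(0)=0,\quad\Psi''(0)>0,
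\end{equation}
with $\Psi(w)=\sum_j\int_0^{\xi_j}g_j$. Moreover $\mathsf v$ is an analytic function of $w$, vanishing at $w=0$.

Conversely, a solution of \eqref{helm} on $\R^2$ which tends to $0$ defines a perturbation $\mathsf v\in\cC$. Since \eqref{toda} determines the $g_j$ successively, this perturbation gives back $\xi$ and satisfies $\tau_{n+1}\equiv0$. So (b) follows from Theorem \ref{thm1} and Lemma \ref{rellich}(b) of the Appendix.

To prove (a), suppose that the level does not split. Then $w$ solves \eqref{helm} near infinity, and $\omega(r):=\sup_{|x|\ge r}|w|\to0$. Interior elliptic estimates give
\begin{equation}\label{der}
|\nabla^k\mathsf v(x)|\le C_k\,\omega(|x|-1),\qquad k\ge0.
\end{equation}
We also have $|w|\le C\sum_{k\le2n}|\nabla^k\mathsf v|$. Interpolating between $\mathsf v$ and $\nabla^{2n+1}\mathsf v$ on unit discs, we obtain
\begin{equation}\label{iter}
\omega(r)\le\tfrac12\,\omega(r-2)+C\sup_{|x|\ge r-1}|\mathsf v| .
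\end{equation}
If $\mathsf v=o(|x|^{-1/2})$, iteration gives $\omega(r)=o(r^{-1/2})$. By Lemma \ref{rellich}(a), $\mathsf v$ vanishes near infinity.

Let $O$ be the interior of the zero set of $\mathsf v$, and let $x_0\in\overline O$. All the derivatives of $\mathsf v$ vanish at $x_0$, so $w$ is defined and solves \eqref{helm} near $x_0$. Smooth solutions of analytic elliptic systems are analytic \cite{Mo58}. Hence $\mathsf v$ vanishes near $x_0$. Thus $O$ is open, closed and non-empty, and $\mathsf v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Suppose that three levels of $D$ do not split. As above, it suffices to prove that the perturbation is analytic near any point where it vanishes with all its derivatives. For each of these levels with $q\ne0$, we have $g_0=-RV_2-Q_\infty V_1$, and the first equation of \eqref{toda} reads
\begin{equation}\label{van}
R^{-1}\Delta V_1+2\tb+RV_2=-g_1-Q_\infty V_1-R^{-2}|\nabla V_1|^2 .
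\end{equation}
The values of $R$ at different levels are distinct and non-zero. If $\mu_0$ is not one of the three levels, the equations \eqref{van} thus form an invertible Vandermonde system for $\Delta V_1$, $\tb$, $V_2$. It expresses them as analytic functions of $V_1$, $\nabla V_1$ and the unknowns $\xi_1$ of the three levels (recall that $g_1=0$ if $n=1$). Together with the remaining equations \eqref{toda}, this is a closed analytic system $\Delta y=\mathcal G(y,\nabla y)$, where $y$ consists of $V_1$ and all the $\xi_j$, $j\ge1$. So the perturbation is analytic.

If $\mu_0$ is one of the levels, then $V_1\equiv0$. The two equations \eqref{van} determine $\tb$ and $V_2$, and we conclude in the same way. For $H$, \eqref{van} holds with $V_1=V+\tb$, $V_2=0$ and $Q_\infty=1$. There is one unknown less, so two levels suffice.

(b) We linearize \eqref{toda} at the zero perturbation, without assuming $g_n=0$. With $t=-\Delta/(2b)$, $\dot Q=Q-Q_\infty$ and $\dot R=R-R_\infty$, we find
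$$g_0=Q_\infty\dot R+R_\infty\dot Q,\qquad g_1=g_0-2\tb-\frac tnQ_\infty\dot R,$$
and $(n-j)(g_{j+1}-2g_j+g_{j-1})+tg_j=0$ for $1\le j<n$. The polynomials $\ell_j=\rL^{(1)}_{n-1-j}(t)$ satisfy the same recurrence, with $\ell_{n-1}=1$ and $\ell_n=0$. Hence $\ell_jg_{j+1}-\ell_{j+1}g_j$ does not depend on $j$, and $g_n=\ell_0g_1-\ell_1g_0$. Using $\ell_0-\ell_1=\rL_{n-1}$ and $n\rL_{n-1}-t\ell_0=n\rL_n$, we obtain
\begin{equation}\label{lin}
h_n=Q_\infty\rL_n(t)\dot R+R_\infty\rL_{n-1}(t)\dot Q-2\rL^{(1)}_{n-1}(t)\tb+\text{terms of order at least two}.
\end{equation}
The linear part is $-\rL_n(t)V$ for an electric perturbation of $H$, and $-2\rL^{(1)}_{n-1}(t)\tb$ for a magnetic perturbation of $D$.

By theorems of Schur \cite{Sc}, the polynomials $\rL_k$ and $\rL_k^{(1)}$, $k\ge1$, are irreducible over $\mathbb Q$. Two of them with different degrees are therefore coprime. Suppose that levels with two different indices $n,n'\geq1$ do not split. Then $h_n$ and $h_{n'}$, each computed at its own level, vanish near infinity. B\'ezout's identity expresses $\mathsf v$ as a combination of derivatives of the two remainders in \eqref{lin}. By \eqref{der}, $|\mathsf v(x)|\le C\omega(|x|-1)^2$. Now \eqref{iter} shows that $\omega$ decays exponentially, and Theorem \ref{thm2}(a) gives $\mathsf v\equiv0$.
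\end{proof}

\subsection{Reduction to the lowest level}

\begin{proof}[Proof of Theorem \ref{thm4}]
We start with a general observation. Let $0$ be isolated in the essential spectrum of a self-adjoint operator $T$. Let $X(s)$ be a polynomial with bounded self-adjoint coefficients, such that $X(0)=0$ and $X'(0)\ge c>0$. Then, for small $\delta>0$,
\begin{equation}\label{sf}
\sum_{\lambda<\pm s<\delta}\dim\Ker(T-X(s))\simeq\cN_\pm(\lambda;T).
\end{equation}
It is enough to consider the sign $+$. Choose $\delta_0>0$ such that $(0,2\delta_0)$ contains no essential spectrum. The operator $T-X$ is Fredholm for $X$ in the convex set of operators satisfying $\epsilon\le X\le\delta_0$ for some $\epsilon>0$. So the spectral flow from $T-\delta_0$ to $T-X$ (see \cite{Le05}) does not depend on the path in this set, and it is monotone in $X$. Along a strictly monotone path it counts the kernels. Up to constants, the two sides of \eqref{sf} are thus its values at $X(\lambda)$ and at $\lambda$. Since $\lambda/C\le X(\lambda)\le C\lambda$, this proves \eqref{sf}.

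Replacing $(Q,R)$ by $(-Q,-R)$ does not change $h_j$ and $a_j$, and changes $\cL$ into an operator unitarily equivalent to $-\cL$. So we may assume that $R_\infty>0$. Then $R,h_1,\dots,h_{n-1}$ are bounded below by a positive constant. Put
$$H_j:=a_j^*a_j-h_j=a_ja_j^*-h_{j-1},$$
and choose a constant $c_0>\sup|h_0|$. Eliminating $u$ and writing $v=R^{1/2}v'$, we see that for small $s$
$$\dim\Ker\big(\cL-s\,{\rm diag}(R,c_0/R)\big)=\dim\Ker\big(H_1-s(h_0+c_0)-c_0s^2\big).$$
For $1\le j<n$ and $Y=a_jh_j^{-1/2}$ we have
$$H_j-sh_j=h_j^{1/2}(Y^*Y-1-s)h_j^{1/2},\qquad H_{j+1}-sh_j=h_j^{1/2}(YY^*-1-s)h_j^{1/2},$$
so these two operators have kernels of equal dimension. By \eqref{sf},
$$\cN_\pm(\lambda;\cL)\simeq\cN_\pm(\lambda;H_1)\simeq\dots\simeq\cN_\pm(\lambda;H_n).$$
The operator in the statement is $H_n/(2\mu_q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\pi$ be the orthogonal projection onto $\Ker a_n$. Since $U_q\ge0$,
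$$\tfrac12\pi U_q\pi-\pi^\perp U_q\pi^\perp\le U_q\le2\pi U_q\pi+2\pi^\perp U_q\pi^\perp .$$
Up to $O(1)$, the counting functions in a gap are monotone with respect to relatively compact perturbations \cite[Section 4.1]{BrMi24}. So Theorem \ref{thm4} gives $\cN_-^q=O(1)$ and $\cN_+^q(\lambda)\simeq\cN_+(\lambda;\pi U_q\pi)$.

The eigenvalues of $\pi U_q\pi$ are the max-min values of the quotient $\int U_q|f|^2e^{-2\Phi_n}\big/\int|f|^2e^{-2\Phi_n}$ over entire functions, where $\Phi_n$ is associated with $a_n$. We can take $\Phi_n=b|z|^2/4+O(\ln|z|)$ at infinity. For every $\epsilon>0$, these values therefore lie between constant multiples of the corresponding values for the constant fields $b\mp\epsilon$. For a constant field, the eigenvalues of the Toeplitz operator satisfy the inequalities of the statement \cite[Lemma 1 and (1.15)--(1.16)]{FiPu06}. These inequalities are insensitive to constant factors and to bounded shifts of $k$. It remains to let $\epsilon\to0$.
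\end{proof}

\section{Appendix: Proof of Proposition \ref{alg} and a nonlinear Rellich lemma}

\subsection{Proof of Proposition \ref{alg}}\label{app1}
Put $\alpha_0=Qe^{2\Phi}$ and $\beta_0=Re^{-2\Phi}$. With $u=e^{-\Phi}X_0$ and $v=ie^{\Phi}Y_0$, the equation $\cL(u,v)=0$ is the case $j=0$ of
\begin{equation}\tag{$S_j$}
\db X_j=-\alpha_jY_j,\qquad\partial Y_j=\beta_jX_j .
\end{equation}
On an open set where the recursion \eqref{tau} meets no zero denominator, put $\beta_j=e^{-2\Phi}\tau_{j+1}/\tau_j$ and $\alpha_{j+1}=1/\beta_j$. Then $\alpha_j\beta_j=h_j$ and $h_{j+1}=h_j+\Delta\ln|\beta_j|$. Where $\beta_j\ne0$, the classical Laplace transformation
$$X_{j+1}=-Y_j/\beta_j,\qquad Y_{j+1}=-\beta_j\,\db X_{j+1}$$
is a bijection between the solutions of $(S_j)$ and those of $(S_{j+1})$. Indeed, both systems amount to
$$\db(\partial+\partial\ln|\beta_j|)X_{j+1}+h_jX_{j+1}=0,$$
and the inverse map is given by $X_j=-(\partial+\partial\ln|\beta_j|)X_{j+1}$. To handle the zeros, we identify $\tau_n$ with a controllability determinant in the sense of \cite{SiMe67}.

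\smallskip
(a) Let $n\ge1$ be any integer and $\mathbf Y=(\db^kY_0)_{0\le k<n}$. Apply $\db^k$ to the second equation of $(S_0)$, and eliminate the derivatives of $X_0$ with the first one. We obtain
\begin{equation}\label{ctrl}
\mathsf D\mathbf Y=X_0\mathbf r,\qquad\mathsf D=\partial+\mathcal A,\qquad\mathbf r=(\db^k\beta_0)_{0\le k<n},
\end{equation}
where the entries of the matrix $\mathcal A$ are bilinear differential expressions in $\alpha_0,\beta_0$. We claim that
\begin{equation}\label{det}
\tau_n=e^{2n\Phi}\det(\mathbf r,\mathsf D\mathbf r,\dots,\mathsf D^{n-1}\mathbf r).
\end{equation}
Suppose first that $\tau_1,\dots,\tau_{n-1}$ have no zeros. Then $(Y_0,\dots,Y_{n-1})=\mathsf T\mathbf Y$, where $\mathsf T$ is lower triangular with unit diagonal, and
\begin{equation}\label{ctrl2}
\partial Y_0=\beta_0X_0,\qquad\partial Y_j+h_jY_{j-1}=0\quad(1\le j<n).
\end{equation}
These identities also hold for formal power series solutions of $(S_0)$ at any point, and for such solutions the values of $X_0$ and $\mathbf Y$ at that point are arbitrary. Hence the operator on the left of \eqref{ctrl2} is $\mathsf T\mathsf D\mathsf T^{-1}$, and $\mathsf T\mathbf r=(\beta_0,0,\dots,0)$. So the entry of index $k$ of $\mathsf T\mathsf D^k\mathbf r$ is $\beta_0h_1\cdots h_k=\beta_k$, and the following entries vanish. The determinant is $\beta_0\cdots\beta_{n-1}=e^{-2n\Phi}\tau_n$, as claimed.

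The right-hand side of \eqref{det} is a polynomial in the derivatives of $Q,R,\Phi$, since the exponentials cancel. On an open set of jets (near $Q=R=1$, $\Phi=0$) it agrees with the rational function of the jets of $Q,R,B$ defined by \eqref{tau}. That function is therefore a polynomial, and \eqref{det} holds everywhere.

\smallskip
We record a consequence, valid for every $n\geq1$:
\begin{equation}\label{dense}
\{\tau_1\cdots\tau_n\ne0\}\ \text{ is dense in }\ \{\tau_n\ne0\}.
\end{equation}
Otherwise there are $j<n$ and an open set on which $\tau_1,\dots,\tau_{j-1},\tau_n$ have no zeros and $\tau_j\equiv0$. There $\beta_{j-1}=0$, so $\partial Y_{j-1}=0$ for all formal solutions. Write $Y_{j-1}=\ell\,\mathbf Y$ with a non-zero row vector $\ell$. By \eqref{ctrl}, $\ell\,\mathbf r=0$ and $\partial\ell=\ell\mathcal A$. Hence $\ell\,\mathsf D^k\mathbf r=\partial^k(\ell\,\mathbf r)=0$ for all $k$, and \eqref{det} gives $\tau_n=0$, a contradiction.

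\smallskip
(b) The function $e^{i\zeta z/2}\psi(\zeta)$ is annihilated by $\cL$. It gives a solution $e^{i\zeta z/2}(\hat X_0,\hat Y_0)$ of $(S_0)$, where $(\hat X_0,\hat Y_0)$ is a polynomial in $\zeta$ of some degree $k\le n$. Since $(\partial+i\zeta)\hat Y_0=\beta_0\hat X_0$, we have $\deg\hat Y_0<k$. So the coefficient $\phi$ of $\zeta^k$ in $\hat X_0$ is a non-zero entire function.

If $\tau_{n+1}\not\equiv0$, then by \eqref{dense} there is an open set on which $\phi,\tau_1,\dots,\tau_{n+1}$ have no zeros. There the Laplace transformations produce polynomials $\hat X_j,\hat Y_j$, $j\le k$, with
$$(\partial+i\zeta)\hat Y_j=\beta_j\hat X_j,\qquad\hat X_{j+1}=-\hat Y_j/\beta_j .$$
Thus $\hat X_j$ has degree exactly $k-j$. For $j=k$, the right-hand side of the first equation is non-zero and independent of $\zeta$. The left-hand side is either zero or of positive degree. This is a contradiction.

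\smallskip
(c) On $\{\tau_n\ne0\}$ write $\mathsf D^n\mathbf r=\sum_{k<n}c_k\mathsf D^k\mathbf r$. By \eqref{det} and Cramer's rule, each $\tau_nc_k$ extends smoothly to $\R^2$. For the holomorphic function $\phi=e^\Phi f$ define
$$y_{n-1}=\phi,\qquad y_{k-1}=-\partial y_k-c_k\phi\quad(1\le k<n),\qquad X_0=\partial y_0+c_0\phi .$$
Put $\mathbf Y=\sum_{k<n}y_k\mathsf D^k\mathbf r$, and let $Y_0$ be its first entry. By construction $\mathsf D\mathbf Y=X_0\mathbf r$. The map $f\mapsto(e^{-\Phi}X_0,ie^\Phi Y_0)$ is a differential operator with coefficients of the required type.

Where $\tau_1\cdots\tau_n\ne0$, the entries of $\mathsf T\mathbf Y$ satisfy \eqref{ctrl2}, and the last one is $\beta_{n-1}\phi$. These relations determine $(X_0,Y_0)$ from $\phi$. Now $(X_n,Y_n)=(-\phi,0)$ solves $(S_n)$, because $\beta_n=0$, and its inverse Laplace transforms satisfy the same relations. Hence on this set $(X_0,Y_0)$ solves $(S_0)$, and our operator is given by \eqref{cD} up to a non-zero constant factor. By \eqref{dense} and continuity, $(X_0,Y_0)$ solves $(S_0)$ on all of $\{\tau_n\ne0\}$. \qed

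\subsection{A nonlinear Rellich lemma}
The classical results of Rellich and Kato \cite{Ka59} do not apply directly to \eqref{helm}, because the nonlinearity is a priori only a potential of size $o(|x|^{-1/2})$. We adapt their weighted energy method, using the gradient structure.

\begin{lemma}\label{rellich}
Let $\Psi\in C^\infty(\R^d,\R)$ be as in \eqref{helm}.

{\rm(a)} A solution $w$ of \eqref{helm}, defined near infinity in $\R^2$ and such that $w=o(|x|^{-1/2})$, vanishes near infinity.

{\rm(b)} There are non-zero smooth radial solutions on $\R^2$ with $w=O(|x|^{-1/2})$.
\end{lemma}

\begin{proof}
Bounded solutions satisfy the interior estimates $|\nabla^kw(x)|\le C_k\|w\|_{L^2(\{|y-x|<1\})}$. In polar coordinates put
$$E_1=\frac12\int|w_r|^2d\theta,\quad E_2=\frac1{2r^2}\int|w_\theta|^2d\theta,\quad E_3=\int\Psi(w)\,d\theta,\quad I=\int w\cdot w_r\,d\theta .$$
For small $w$, $\Psi(w)$ is comparable to $|w|^2$ and $w\cdot\nabla\Psi=2\Psi+O(|w|^3)$. So $|I|\le C(E_1+E_3)$, and the equation gives
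\begin{equation}\label{vir}
\begin{split}
(E_1-E_2+E_3)'&=\frac2r(E_2-E_1),\\
I'&=2(E_1+E_2-E_3)+O\Big(\sup_\theta|w|+\frac1r\Big)(E_1+E_3).
\end{split}
\end{equation}

(a) Fix $s\ge1$. For $0<\epsilon<1$ put $\delta=(1+\epsilon r^{1/4})^{-1}$, $\varphi=r^s\delta^{4s}$ and
$$E=r(E_1-E_2+E_3)+\tfrac12\big(1+(s-1)\delta\big)I .$$
Since $r\varphi'=s\delta\varphi$, \eqref{vir} gives, uniformly in $\epsilon$,
$$(\varphi E)'=\varphi\big[(2s-1)\delta E_1+(2-\delta)E_2+\delta E_3+O(r^{-1/2})(E_1+E_3)\big].$$
We have $\frac12r^{-1/4}\le\delta\le1$ for $r\ge1$. Hence $(\varphi E)'\ge\frac12\varphi\delta E_3$ for $r\ge r_0$, with $r_0$ independent of $\epsilon$. For fixed $\epsilon$ the function $\varphi$ is bounded, and $E\to0$ because $w$ and $\nabla w$ are $o(r^{-1/2})$. So $\int_{r_0}^\infty\varphi\delta E_3\,dr\le2|\varphi E|(r_0)$. Letting $\epsilon\to0$ we get $\int_{r_0}^\infty r^sE_3\,dr<\infty$. As $s$ is arbitrary, $w$ and its derivatives decay faster than any power.

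In an orthonormal eigenbasis of $\Psi''(0)$ we now have $|(\Delta+\nu_i)w_i|\le C|w|/|x|$, with $\nu_i>0$. We use the Carleman estimate \cite[Proposition 14.7.1]{Ho83}
$$2\nu k\int|\phi|^2|x|^kdx\le\int|(\Delta+\nu)\phi|^2|x|^{k+2}dx,\qquad\nu,k>0,\quad\phi\in C_0^\infty(\R^2\setminus\{0\}).$$
By truncation it applies to $\phi=\chi w_i$, where $\chi$ is smooth, supported in the exterior region where $w$ is defined, and equal to $1$ for $|x|\ge r_1$. Summing over $i$, we obtain $(c'k-C)\int|\chi w|^2|x|^kdx\le Cr_1^k$, with $c'>0$ and $C$ independent of $k$. Letting $k\to\infty$ shows that $w=0$ for $|x|>r_1$.

(b) Solve $w''+w'/r+\nabla\Psi(w)=0$ with $w'(0)=0$ and a small $w(0)\ne0$. Here $E_2=0$ and $E_1+E_3$ is non-increasing, so the solution is global and stays small. It is smooth on $\R^2$ by elliptic regularity. For large $r$, the function $E=r(E_1+E_3)+I/2$ is comparable to $r(E_1+E_3)$, and \eqref{vir} gives
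$$|E'|\le C\Big(|w|+\frac1r\Big)\frac Er .$$
If $w(0)$ is small enough, this yields $E=O(r^{1/2})$, hence $w=O(r^{-1/4})$. The coefficient of $E$ in the last inequality is then integrable at infinity. So $E$ is bounded and $w=O(r^{-1/2})$.
\end{proof}

\end{document}
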